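# A coordinate-free algebra of hyperfunctions, and an exact criterion for their products

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every real analytic manifold we embed Sato's hyperfunctions canonically into a sheaf of differential algebras of Colombeau type. The embedding preserves products of analytic functions and analytic wave front sets. It commutes with analytic submersions, vector fields and infinite-order differential operators. Although hyperfunctions have no usable local topology, we define a local notion of limit for elements of the algebra. We prove that the product of $u$ and $v$ has a limit if and only if the diagonal is noncharacteristic for $u\otimes v+v\otimes u$. Subquotients of the same algebra give invariant algebras of ultradistributions of Beurling and Roumieu type, quasianalytic or not.

## 1. Introduction

Manifolds are real analytic, Hausdorff and second countable. Maps and vector fields are real analytic. We write $\mathcal A$ and $\mathcal B$ for the sheaves of analytic functions and hyperfunctions.

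### Previous results

Colombeau [1] embedded distributions into a differential algebra that has the smooth functions as a subalgebra. His theory has been extended in two directions.

* **Coordinate invariance.** Grosser, Farkas, Kunzinger, Steinbauer and Vickers [5, 6] constructed invariant algebras of distributions. Debrouwere and Nigsch [3] gave a general sheaf-theoretic construction. They obtained algebras of non-quasianalytic ultradistributions on open subsets of $\mathbb R^d$, invariant under analytic diffeomorphisms.
* **Stronger singularities.** Debrouwere, Vernaeve and Vindas [4] embedded the hyperfunctions on $\mathbb R^d$ into an algebra preserving the product of analytic functions, answering a question of Oberguggenberger [15, Problem 27.2]. They also treated quasianalytic Roumieu classes under an additional condition $(M.2)^*$. Their algebra is of special type: the embedding depends on a chosen regularization and on the coordinates.

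Hyperfunctions naturally live on manifolds, but to my knowledge no coordinate-invariant Colombeau theory was known for them, or for any quasianalytic class. The framework of [3] cannot supply one. It uses partitions of unity for the regular functions, localizing regularization operators, and a locally convex sheaf topology on the singular functions. None of these is available for the pair $(\mathcal B,\mathcal A)$.

The missing topology raises a second problem. A Colombeau algebra is tied to classical analysis by *association*, that is, convergence of representatives in $\mathcal D'$. This has no direct analogue for hyperfunctions. We solve both problems, and then determine exactly which products of two hyperfunctions have a classical value.

### New results

**Theorem A.** *To every manifold $X$ one can attach, without choices, a fine sheaf $\mathcal G_X$ of commutative associative unital algebras and an injective linear sheaf morphism $\iota:\mathcal B_X\to\mathcal G_X$ with the following properties.*

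1. *The restriction of $\iota$ to $\mathcal A_X$ is a unital algebra homomorphism.*
2. *Each submersion $q:X\to Y$ induces, functorially, an algebra homomorphism $q^*:\mathcal G(Y)\to\mathcal G(X)$ with $q^*\iota=\iota q^*$.*
3. *Vector fields act by derivations $L_V$. The map $V\mapsto L_V$ is a Lie algebra homomorphism, and $L_V\iota u=\iota(Vu)$.*
4. *In each chart, every entire function $J$ of infra-exponential type defines a sheaf morphism $J(L)$ with $J(L)\iota=\iota J(\partial)$. For polynomials $p$,*
$$J(L)(\iota p\cdot R)=\sum_\beta \frac{\iota(\partial^\beta p)}{\beta!}\,J^{(\beta)}(L)R .$$
5. *Sections of $\mathcal G_X$ have an intrinsic wave front set, and $\mathrm{WF}(\iota u)=\mathrm{WF}_A(u)$.*

Property 2 cannot be extended to all analytic maps, in any theory. Let $i$ be the inclusion of the point $0$ into $\mathbb R$ and let $m(x)=2x$. Applying $i^*m^*=i^*$ to $\iota(\log|x|)$ would give $i^*\iota(1)=0$. But $1$ is pulled back from a point by a submersion, so $i^*\iota(1)=\iota(1)\ne0$.

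A section $R$ of $\mathcal G$ assigns a sequence of analytic functions to each admissible regularization. Such a sequence has the *limit* $u\in\mathcal B$ if it is locally a finite sum of sequences that converge exponentially fast in complex wedges, and the boundary values of their limits add up to $u$. We write $R\approx u$ if this holds for all regularizations and analytic families of them. Sections 4 and 6 give the precise definitions.

A map $f$ is *noncharacteristic* for $u$ if no $(f(z),\xi)\in \mathrm{WF}_A(u)$ satisfies $df(z)^T\xi=0$. Let $\odot$ be the symmetrized tensor product (the average over permutations), and let $\Delta$ be the diagonal map.

**Theorem B.**

1. *The relation $\approx$ is local, linear and invariant under diffeomorphisms. Limits are unique, $\iota u\approx u$, and $R\approx u$ implies $L_VR\approx Vu$.*
2. *The product $\iota u\cdot\iota v$ has a limit if and only if*
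$$\mathrm{WF}_A(u\odot v)\ \text{ contains no point }\ (x,x;\xi,-\xi).$$
*The limit is then $\Delta^*(u\odot v)$. The same holds for finite sums $\sum\iota u_j\cdot\iota v_j$, with $\sum u_j\odot v_j$ in place of $u\odot v$.*
3. *Given $u_1,\dots,u_r$, all subproducts $\prod_{i\in I}\iota u_i$ have limits if and only if $\Delta$ is noncharacteristic for every $\bigodot_{i\in I}u_i$. The limits are the restrictions to the diagonal.*
4. *Let $f$ be any analytic map. All regularized pullbacks of $u$ along $f$ and its restrictions to open sets have limits if and only if $f$ is noncharacteristic for $u$. The limit is then $f^*u$.*

By part 2, the product in $\mathcal G$ has Sato's product [16] as its limit whenever the latter is defined. By part 4, the classical sufficient condition for pulling back a hyperfunction is also necessary, in this sense.

The closest precedent for part 2 is Jelínek's theorem [9]. It characterizes the Colombeau product of distributions by the existence of a Łojasiewicz section of the symmetrized tensor product. Our notion of limit differs from ordinary association because it demands an exponential rate. Section 4 shows that limits would not be unique if the rate were dropped.

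Finally, let $M_p$ be a weight sequence with $M_0=1$ satisfying Komatsu's conditions

$$(M.1)\quad M_p^2\le M_{p-1}M_{p+1},\qquad (M.2)\quad M_{p+q}\le AH^{p+q}M_pM_q .$$

Assume $p!\le C_hh^pM_p$ for some $h>0$ in the Roumieu case $*=\{M_p\}$, and for all $h>0$ in the Beurling case $*=(M_p)$. Let $\mathcal E^*$ be the ultradifferentiable functions of class $*$, and let $\mathcal B^*\subset\mathcal B$ be the sheaf of germs of continuous linear functionals on $\mathcal E^*$. In the non-quasianalytic case these are the ultradistributions [11]. In the quasianalytic Roumieu case they are Hörmander's infrahyperfunctions [8].

**Theorem C.** *There is a canonical subquotient $\mathcal G^*_X$ of $\mathcal G_X$, which is a fine sheaf of algebras, such that $\iota$ induces an injection $\mathcal B_X^*\to\mathcal G^*_X$ that is multiplicative on $\mathcal E_X^*$. Properties 2 and 3 of Theorem A hold, as does property 4 for ultradifferential operators of class $*$.*

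This extends the existence theorem for ultradistributions in [3] to manifolds and submersions, and removes the non-quasianalyticity assumption. Compared with [4], it adds invariance, covers the Beurling case and does not need $(M.2)^*$.

Treating the regularization as a variable is the idea behind full Colombeau algebras [1, 6, 14, 3]. Expressing regular dependence on that variable through finite-dimensional families is borrowed from convenient calculus [12]. Our exponential estimates are in the spirit of Sjöstrand [17].

## 2. Preliminaries

The letters $C,c$ denote positive constants that may change. A sequence is *exponentially small* if it is $O(e^{-cn})$ for some $c>0$. It is *subexponential* if it is $O(e^{\lambda n})$ for every $\lambda>0$. We write $z^2=\sum z_j^2$.

A *wedge* is a set $B+i\{y\in\Gamma:|y|<\rho\}$, where the base $B$ is a real ball and $\Gamma$ is a nonempty open convex cone. We allow $\Gamma=\mathbb R^d$. Put $\psi_{x,\xi,\mu}(w)=e^{i\mu(x-w)\cdot\xi-\mu(x-w)^2}$, so that
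$$\log|\psi_{x,\xi,\mu}(w)|=\mu\big(\xi\cdot\operatorname{Im}w+|\operatorname{Im}w|^2-|x-\operatorname{Re}w|^2\big).\tag{2.1}$$

### Facts about hyperfunctions

We use the following standard results; see [7, Chapter 9] and [10].

**(H1)** Hyperfunctions supported in a compact set $K$ are the analytic functionals carried by $K$. Thus $|\langle u,\varphi\rangle|\le C_\Omega\sup_\Omega|\varphi|$ for each complex neighbourhood $\Omega$ of $K$. A hyperfunction $u$ defined near the closure of a bounded open set $B$ agrees on $B$ with a functional $u_B$ carried by $\overline B$. This functional is unique modulo those carried by $\partial B$.

**(H2)** A function $F$ holomorphic in a wedge has a boundary value $bF$. Let $\overline B$ be a closed ball in the base and $\Omega'$ a complex neighbourhood of $\partial B$. For small $y\in\Gamma$,
$$\Big|\langle (bF)_B,\varphi\rangle-\int_{B+iy}F\varphi\,dw\Big|\le C_y\sup_{\Omega'}|\varphi| .$$
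See also [2, Theorem II.1.1].

**(H3)** For $\xi_0\neq0$, the condition $(x_0,\xi_0)\notin\mathrm{WF}_A(u)$ is equivalent to each of the following.

* Near $x_0$, $u$ is a finite sum $\sum bF_j$ in which each cone contains a vector $y$ with $y\cdot\xi_0<0$.
* For one, and then every, representative $u_B$ with $x_0\in B$, we have $|\langle u_B,\psi_{x,\xi,\mu}\rangle|\le Ce^{-c\mu}$ for $(x,\xi)$ near $(x_0,\xi_0)$ and $\mu\ge1$.

If $(x,x';\xi,0)\in\mathrm{WF}_A(u\otimes v)$, then $(x,\xi)\in\mathrm{WF}_A(u)$.

**(H4)** If $f$ is noncharacteristic for $u$ at $z_0$, then near $f(z_0)$ one can write $u=\sum bF_j$ with each cone meeting the range of $df(z_0)$. For any such decomposition, $f^*u=\sum b(F_j\circ f)$ near $z_0$.

**(H5)** Suppose $u$ has compact support and its heat transform $(\mu/\pi)^{d/2}\langle u,\psi_{x,0,\mu}\rangle$ tends to $0$ locally uniformly on an open set $O$ as $\mu\to\infty$. Then $u=0$ on $O$. This is Matsuzawa's characterization of the functionals carried by a compact set [13], applied to $\operatorname{supp}u\setminus O$.

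### The sheaf of sequences

A sequence $(s_n)$ of analytic functions is *moderate* if each point has a complex neighbourhood $\Omega$ such that:

* all $s_n$ are holomorphic on $\Omega$, with $|s_n|\le Ce^{Cn}$;
* $\sup_{\Omega\cap\mathbb R^d}|s_n|$ is subexponential.

It is *negligible* if, moreover, the last supremum can be taken exponentially small. Let $\mathcal S$ be the sheaf associated with the presheaf of moderate sequences modulo negligible ones. It is a sheaf of algebras and admits pullbacks by all analytic maps. By the next lemma, on $\mathbb R^d$ it is the special algebra of [4] for $M_p=p!$.

**Lemma 1.** *Suppose $|s_n|\le Ce^{Cn}$ on $\Omega$ and $|s_n|\le a_n$ on $\Omega\cap\mathbb R^d$, where $a_n\ge e^{-n}$. Near each compact subset of $\Omega\cap\mathbb R^d$,*
$$|s_n(z)|\le a_ne^{C'n|\operatorname{Im}z|},\qquad |\partial^\alpha s_n(x)|\le a_n\big(C'(n+|\alpha|)\big)^{|\alpha|}\quad(x\text{ real}).$$
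*The neighbourhood and $C'$ depend only on $C$, $\Omega$ and the compact set.*

*Proof.* For $z=x+iy$, consider $\log(|s_n(x+\zeta y/|y|)|/a_n)$ on an upper half-disc of fixed small radius $r$. It is subharmonic, at most $0$ on the diameter, and at most $C''n$ on the semicircle. The harmonic measure of the semicircle at $i|y|$ is at most $4|y|/(\pi r)$. This gives the first bound. The second follows from Cauchy's estimate on a polydisc of radius $r'|\alpha|/(n+|\alpha|)$, with $r'$ small and fixed. ∎

In particular, negligible sequences are exponentially small on complex neighbourhoods.

Let $J=\sum c_\alpha\zeta^\alpha$ be of infra-exponential type, that is, $|c_\alpha|\le C_\varepsilon\varepsilon^{|\alpha|}/|\alpha|!$ for all $\varepsilon>0$. Since $(n+p)^p/p!\le\lambda^{-p}e^{\lambda(n+p)}$, the sequence
$$\sum_\alpha|c_\alpha|\big(C'(n+|\alpha|)\big)^{|\alpha|}\tag{2.2}$$
is subexponential. The operator $J(\partial)$ is also continuous on holomorphic functions. Hence it acts on $\mathcal S$.

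## 3. Probes

Analytic kernels cannot have small supports. We replace support conditions by a Gaussian bound in the complex domain that is stable under coordinate changes.

**Definition.** A *probe* of $X$ is a triple $P=(N,f,k)$. Here $N$ is open in some $\mathbb R^e$, $e\ge0$, and $f:N\to X$ is analytic. The kernel $k$ is a section of $\mathcal S$ on $N\times X$, with values in densities on $X$, supported in the graph of $f$.

For every $z_0\in N$ we require that, in coordinates, $k$ have a representative $k_n(z,w)\,dw$ holomorphic on a bounded complex neighbourhood $Z\times\Omega$ of $(z_0,f(z_0))$ and satisfying two conditions.

**(K1)** For some $m$, with $v=w-f(z)$,
$$|k_n(z,w)|\le Cn^m\exp\Big(n\big(C|\operatorname{Im}v|+C|\operatorname{Im}z|^2-c|v|^2\big)\Big).$$

**(K2)** There is a real open neighbourhood $B\Subset\Omega$ of $f(z_0)$ such that, for real $z$ near $z_0$ and all $\varphi$ holomorphic on $\Omega$,
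$$\Big|\int_Bk_n(z,w)\varphi(w)\,dw-\varphi(f(z))\Big|\le Ce^{-cn}\sup_\Omega|\varphi| .$$

A *regularization* is a probe for which $f$ is the inverse of a chart. In that chart, $f=\mathrm{id}$.

We will often use two consequences of (K1). At real points, $|k_n|\le Cn^m$. Also, $k_n$ is *small off the graph*: if $K\subset\Omega$ is a real compact set not containing $f(z_0)$, then $k_n$ is exponentially small on a complex neighbourhood of $\{z_0\}\times K$.

**Lemma 2.** *With new constants, (K2) holds for any smaller real neighbourhood $B'$ of $f(z_0)$, any complex neighbourhood $\Omega'$ of $\overline{B'}$, and all $z$ in a complex neighbourhood of $z_0$.*

*Proof.* Let $\sup_{\Omega'}|\varphi|\le1$, and let $p$ be the Taylor polynomial of $\varphi$ at $f(z_0)$ of degree $\lfloor\delta n\rfloor$. By Cauchy's estimates there is a ball $B_0\subset B'$ about $f(z_0)$ with
$$\sup_{B_0}|\varphi-p|\le Ce^{-\delta n},\qquad \sup_\Omega|p|\le Ce^{C\delta n}.$$
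Here $B_0$ and $C$ are independent of $\delta$ and $\varphi$. For real $z$ near $z_0$, write
$$\int_{B'}k_n\varphi=\int_Bk_np+\int_{B_0}k_n(\varphi-p)-\int_{B\setminus B_0}k_np+\int_{B'\setminus B_0}k_n\varphi .$$
For small $\delta$, the last three terms are exponentially small. By (K2), the first differs from $p(f(z))$, and hence from $\varphi(f(z))$, by an exponentially small amount. Lemma 1 extends the estimate to complex $z$, uniformly in $\varphi$. ∎

**Lemma 3.** *The definition of a probe is independent of coordinates and representatives. The following operations produce probes.*

1. *Base change: $g^*P=(N',f\circ g,k(g(\cdot),\cdot))$, for any analytic $g:N'\to N$.*
2. *Push-forward: $q_*P$, obtained by integrating $k(z,\cdot)$ along the fibres of a submersion $q_z$ into $Y$. The map $q_z(w)$ may depend analytically on $z$ and need only be defined near the graph of $f$. The new base map is $z\mapsto q_z(f(z))$.*
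3. *Tensor product: $P_1\otimes P_2=(N,(f_1,f_2),k_1\otimes k_2)$.*

*Push-forward is functorial and commutes with base change.*

*Proof.* By Lemma 2, we may shrink all neighbourhoods. Given $c'>0$, the right side of (K1) dominates $e^{-c'n}$ on a sufficiently small neighbourhood. So negligible changes preserve both conditions.

Base change follows from $|\operatorname{Im}g(z)|\le C|\operatorname{Im}z|$. For tensor products, multiply the bounds (K1) and apply (K2) in each variable in turn.

Next let $\kappa_z$ be an analytic family of local diffeomorphisms, and put $v'=\kappa_z(w)-\kappa_z(f(z))$. Then $v=A(z,v')v'$, where the matrix $A$ is holomorphic, invertible, and real at real points. Therefore $|v|\ge c|v'|$ and
$$|\operatorname{Im}v|\le C|\operatorname{Im}v'|+C|\operatorname{Im}z||v'|\le C|\operatorname{Im}v'|+\varepsilon|v'|^2+C_\varepsilon|\operatorname{Im}z|^2 .$$
The Jacobian is bounded, so (K1) is preserved. For (K2), apply Lemma 2 to $\varphi\circ\kappa_z$. The change in the domain of integration occurs off the graph. This also proves coordinate independence.

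After such a change of variables, a general $q_z$ is the projection $(w',w'')\mapsto w'$, and $f(z)=(f'(z),0)$. The new kernel is $\int_{B''}k_n(z,w',w'')\,dw''$, where $B''$ is a small real ball about $0$. It satisfies (K1) because $w''$ is real, and (K2) by Lemma 2.

Different choices alter the real fibre integral only off the graph, hence negligibly. The local definitions therefore glue. Functoriality follows from Fubini's theorem, and compatibility with base change is immediate. ∎

**Existence of probes.** For $\nu>0$, consider the Gaussian-damped sinc kernel
$$\theta_\nu(v)=e^{-\nu v^2}\prod_{j=1}^d\frac{\sin\nu v_j}{\pi v_j}.$$
Let $0<2h\le r^2\le1$, and let $\varphi$ be holomorphic near $D=\{|\operatorname{Re}v_j|\le r,\ |\operatorname{Im}v_j|\le h\text{ for all }j\}$. Then
$$\Big|\int_{[-r,r]^d}\theta_\nu\varphi\,dv-\varphi(0)\Big|\le C_h(1+\nu)^de^{-\nu h/2}\sup_D|\varphi| ,\tag{3.1}$$
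where $C_h$ is locally bounded in $h>0$.

To see this for $d=1$, move the path to the lower half of $\partial D$ and write the sine as a difference of exponentials. Move the term containing $e^{i\nu v}$ to the upper half of $\partial D$. This produces the residue $\varphi(0)$. On the remaining paths, the exponential factors are at most $e^{\nu(-h+h^2)}$ on horizontal sides and $e^{\nu(-r^2+h^2)}$ on vertical sides. Both bounds are at most $e^{-\nu h/2}$. Iteration gives (3.1) for general $d$.

We also have
$$|\theta_\nu(v)|\le\nu^d\exp\big(\nu(\sqrt d\,|\operatorname{Im}v|+2|\operatorname{Im}v|^2-|v|^2)\big).$$
Thus $\theta_n(w-z)$ defines a regularization in every chart. By base change, probes exist locally along every analytic map.

**Action on hyperfunctions.** The *regularized pullback* $P[u]\in\mathcal S(N)$ is defined near $z_0$ by
$$P[u]_n(z)=\langle u_B,k_n(z,\cdot)\rangle .$$
By (H1) and (K1), this is $O(e^{Cn})$ for complex $z$. For real $z$ it is $O(n^me^{C\varepsilon n})$ for every $\varepsilon>0$. Hence it is moderate.

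Changing $B$ or $u_B$ adds a functional carried away from $f(z_0)$, whose contribution is negligible. So $P[u]$ is well defined and local in $u$. For analytic $\varphi$ and a fixed submersion $q$, Lemma 2 and the definitions give
$$\begin{gathered}P[\varphi]=\varphi\circ f,\qquad (g^*P)[u]=g^*(P[u]),\qquad (q_*P)[u]=P[q^*u],\\ (P_1\otimes P_2)[u\otimes v]=P_1[u]\,P_2[v].\end{gathered}\tag{3.2}$$
For the third identity, reduce to a projection. There $q^*u$ is represented by $u_{B'}\otimes1_{B''}$.

## 4. Limits

**Definition.** A section $s$ of $\mathcal S$ has the *limit* $u\in\mathcal B$, written $s\approx u$, if near each point there are finite decompositions
$$s=\sum_js^j,\qquad u=\sum_jbF_j$$
such that each $s^j$ is moderate and $s^j_n-F_j$ is exponentially small on every compact subset of the wedge of $F_j$. The rate may depend on the compact set.

We define $\mathrm{WF}(s)$ similarly. A point $(x_0,\xi_0)$ with $\xi_0\ne0$ lies outside $\mathrm{WF}(s)$ if, near $x_0$, $s$ is a finite sum of moderate sequences, each subexponential on the compact subsets of a wedge at $x_0$ whose cone contains a vector $y$ with $y\cdot\xi_0<0$.

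Both notions are independent of representatives, after shrinking the wedges. They are independent of coordinates by (H4), since the preimage of a wedge under a diffeomorphism contains a small wedge around each corresponding direction. The relation $\approx$ is linear and commutes with differential operators.

The rate cannot be dropped. By Runge's theorem, some sequence of polynomials tends to $1$ in the upper half-disc and to $0$ in the lower half-disc. Repeating each term sufficiently often makes this sequence moderate.

The following is our main estimate. Its proof shows why (K1) must be quadratic in $\operatorname{Im}z$.

**Proposition 4.** *Let $P=(N,f,k)$ be a probe. Let $F$ be holomorphic in a wedge at $f(z_0)$ with cone $\Gamma$, and suppose $df(z_0)\eta\in\Gamma$. There is a wedge $W$ at $z_0$, whose cone contains $\eta$, such that $P[bF]_n-F\circ f$ is exponentially small on compact subsets of $W$.*

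*Proof.* If $0\in\Gamma$, then $F$ is holomorphic near $f(z_0)$ and Lemma 2 applies. Assume $0\notin\Gamma$, and take $z_0=0$, $f(0)=0$.

Fix small balls $B\Subset B_1$ about $0$, with $\overline{B_1}$ in the base of the wedge. Fix a closed convex cone $\Gamma_1\subset\Gamma\cup\{0\}$ with $df(0)\eta$ in its interior. We have
$$\operatorname{Im}f(z)=df(\operatorname{Re}z)\operatorname{Im}z+O(|\operatorname{Im}z|^2).$$
So there is a small wedge $W$ around $\eta$ such that, for $z\in W$ and $y=\operatorname{Im}f(z)$,
$$\operatorname{Re}f(z)\in B,\qquad y\in\Gamma_1\setminus\{0\},\qquad|\operatorname{Im}z|\le C|y| .$$
After shrinking $W$, there is $a>0$ such that $F$ is holomorphic near $\overline{B_1}+i(y+[-a|y|,a|y|]^d)$.

Below, constants in exponents are independent of $z\in W$. The constants implied by $O(\cdot)$ are uniform on compact subsets of $W$.

*Step 1: choice of contour.* Apply (H2) with one fixed small vector in $\Gamma$, and then move the contour to $B+iy$. The kernel is exponentially small near $\partial B$, so
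$$P[bF]_n(z)=\int_{B+iy}F(w)k_n(z,w)\,dw+O(e^{-cn}).\tag{4.1}$$
On this contour $\operatorname{Im}(w-f(z))=0$. Hence (K1) gives
$$|k_n(z,w)|\le Cn^me^{Cn|y|^2}.\tag{4.2}$$

*Step 2: approximation of $F$.* For $\delta>0$, define the entire function
$$H_n(\zeta)=\int_{B_1+iy}F(w)\,\theta_{\delta n}(w-\zeta)\,dw .$$
Fix $r\le1$ with $\overline B+[-r,r]^d\subset B_1$. Apply (3.1) with $h=a|y|$, and use the Gaussian decay of $\theta_{\delta n}$ outside the cube. This gives the first of the estimates
$$\sup_{B+iy}|F-H_n|=O(n^de^{-\delta a|y|n/2}),\qquad\sup_\Omega|H_n|=O(e^{C\delta n}).\tag{4.3}$$
The second follows from the bound on $\theta_\nu$, with $C$ independent of $\delta$.

*Step 3: conclusion.* Move the contour in $\int_{B+iy}H_nk_n$ to $B$ and apply Lemma 2. We obtain
$$\int_{B+iy}H_nk_n\,dw=H_n(f(z))+O(e^{-cn+C\delta n}).$$
Fix $\delta$ with $C\delta<c$. This choice is independent of $z$. Since $f(z)\in B+iy$, (4.3) shows that $H_n(f(z))-F(f(z))$ is exponentially small. Finally, (4.2) and (4.3) give
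$$\int_{B+iy}(F-H_n)k_n\,dw=O\big(n^{m+d}e^{-n(\delta a|y|/2-C|y|^2)}\big).$$
Shrink $W$ so that $C|y|<\delta a/4$. Then this term is exponentially small too, and (4.1) completes the proof. ∎

Together with (H4), Proposition 4 gives
$$P[u]\approx f^*u\quad\text{whenever $f$ is noncharacteristic for $u$.}\tag{4.4}$$

Next we recover a limit from the real values of the sequence. The idea is to test $s_n$ at a frequency $\mu$ that is a small fixed fraction of $n$.

**Lemma 5.** *Suppose $s\approx u$ near $0$, and let $\Xi>0$. For every sufficiently small ball $B=\{|x|<r\}$ there is $A>0$ such that*
$$\Big|\langle u_B,\psi_{x,\xi,\mu}\rangle-\int_Bs_n\psi_{x,\xi,\mu}\,dw\Big|\le Ce^{-c\mu}$$
*whenever $|x|\le r/2$, $|\xi|\le\Xi$, $\mu\ge1$ and $A\mu\le n\le A\mu+2$.*

*Proof.* Write $\psi=\psi_{x,\xi,\mu}$. By (2.1), $|\psi|\le e^{-\mu r^2/8}$ on a complex neighbourhood of $\partial B$. In particular, the choice of $u_B$ is immaterial.

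Suppose $(t_n)$ is moderate and is subexponential on compact subsets of a wedge whose base contains $\overline B$. Fix a small $y$ in its cone. Then $t_n$ is subexponential on all of $\overline B+i[0,1]y$. Indeed, given $\lambda>0$, Lemma 1 gives the bound $O(e^{\lambda n})$ close to the real space, and the remaining set is compact in the wedge. For any fixed $A$, Cauchy's theorem therefore gives
$$\int_Bt_n\psi\,dw=\int_{B+iy}t_n\psi\,dw+O(e^{-c\mu}).\tag{4.5}$$

Apply (4.5) to $s^j$ and (H2) to $F_j$, with a fixed small $y_j$ in the corresponding cone. Up to $O(e^{-c\mu})$, the difference in the statement is
$$\sum_j\int_{B+iy_j}(F_j-s^j_n)\psi\,dw=O(e^{-c'n+C'\mu}).$$
The constants $c',C'$ do not depend on $A$. Choose $A>C'/c'$. ∎

**Proposition 6.**

1. *If $s\approx u$ and $s_n\to v$ locally uniformly along the even integers, or along the odd integers, then $u=v$. In particular, limits are unique.*
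2. *If $s\approx u$, then $\mathrm{WF}_A(u)\subset\mathrm{WF}(s)$.*
3. *Let $b>0$. Suppose the subexponential sequence $(c_n)$ vanishes for all even $n$ or for all odd $n$, and is not exponentially small. Then $(c_ne^{-bnz^2})$ has no limit near $0$.*

*Proof.* (1) In Lemma 5, take $\xi=0$ and $n$ of the relevant parity. On $|x|\le r/2$, the heat transform of $u_B-v1_B$ is bounded by
$$C\mu^{d/2}e^{-c\mu}+\sup_B|s_n-v| .$$
This tends to zero, so (H5) applies. If $s$ has two limits, their difference is a limit of the zero sequence and hence vanishes.

(2) Let $(0,\xi_0)\notin\mathrm{WF}(s)$. Apply (4.5) to each term in the corresponding decomposition of $s$, choosing $y$ small with $y\cdot\xi_0+|y|^2<0$. For $\xi$ near $\xi_0$, (2.1) shows that $\psi$ is exponentially small on $B+iy$. Thus $\int_Bs_n\psi=O(e^{-c\mu})$. Lemma 5 and (H3) give $(0,\xi_0)\notin\mathrm{WF}_A(u)$.

(3) By (1), a limit would be zero. Lemma 5 with $x=\xi=0$ and $\mu=n/A$ would then make $c_n\int_Be^{-(bn+\mu)w^2}dw$ exponentially small. The integral is bounded below by a constant times a power of $n$, a contradiction. ∎

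By (4.4) and uniqueness, $\mathcal B$ is canonically the sheaf of sections of $\mathcal S$ that have a limit, modulo those with limit zero.

## 5. The algebra: proof of Theorem A

**Definition.** An element $R\in\mathcal G(X)$ is a rule that assigns to each probe $P=(N,f,k)$ of $X$ a section $R(P)\in\mathcal S(N)$, subject to
$$R(g^*P)=g^*(R(P))\quad\text{for all analytic }g:N'\to N.\tag{5.1}$$
Sums and products are taken probe by probe. We set $(\iota u)(P)=P[u]$.

The probes of an open set $U\subset X$ are the probes of $X$ with $f(N)\subset U$. This defines restriction. Given compatible elements $R_i\in\mathcal G(U_i)$ and a probe $P$ of $\bigcup U_i$, the sections $R_i(P|_{f^{-1}U_i})$ glue uniquely in $\mathcal S(N)$. Hence $\mathcal G$ is a sheaf.

**The embedding and property 1.** By (3.2), $\iota$ is a sheaf morphism, unital and multiplicative on $\mathcal A$. Suppose $\iota u=0$. For each regularization $P$, we have $0=P[u]\approx u$ by (4.4). Proposition 6 gives $u=0$.

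**Fineness.** Let $K$ be a closed subset of $X$ contained in an open set $O$. Cover $K$ by a locally finite family of coordinate balls $B_i\Subset O$. The section $1-\prod_i(1-\iota1_{B_i})$ equals $1$ near $K$ and has support in $O$. Multiplication by such sections shows that $\mathcal G$ is fine.

**Property 2.** Put $(q^*R)(P)=R(q_*P)$. All assertions follow from Lemma 3 and (3.2).

**Property 3.** Let $q_t$ be an analytic family of local diffeomorphisms, with finite-dimensional parameter $t$ and $q_0=\mathrm{id}$. Pull $P$ back by $(t,z)\mapsto z$ and push it forward by $q_t$. This gives a probe $q_{t*}P$ over a neighbourhood of $\{0\}\times N$. Write $\Psi_q=R(q_{t*}P)$. By (5.1), reparametrizing the family pulls back $\Psi_q$, so the chain rule applies.

For the flow $\phi^V_t$ of $V$, define
$$(L_VR)(P)=\partial_t\Psi_{\phi^V}\big|_{t=0}.$$
This satisfies (5.1), and $L_V$ is a derivation. The derivative at $t=0$ of the density $(\phi_t^V)_*k_n$ is ${}^tVk_n$, where ${}^tV$ is the transpose of $V$. Thus
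$$(L_V\iota u)(P)=\langle u_B,{}^tVk_n\rangle=P[Vu].$$

The remaining assertions can be checked in a chart. A one-parameter family with initial velocity $V$ has the form $\mathrm{id}+tV+t^2h_t$. It is the restriction of $\mathrm{id}+tV+sh_t$ to $s=t^2$. By the chain rule, $L_V$ can therefore be computed from any such family. Using $\mathrm{id}+tV+sV'$ now proves linearity in $V$.

For the bracket, write
$$\phi_s^{V'}\circ\phi_t^V=\phi_t^V\circ\phi_s^{V'}+st\,h_{s,t},\qquad h_{0,0}=[V,V'] .$$
Let $\Psi(s,t,\tau)$ correspond to the family $\phi_t^V\circ\phi_s^{V'}+\tau h_{s,t}$. Evaluating at the origin,
$$(L_VL_{V'}R)(P)=\partial_s\partial_t[\Psi(s,t,st)]=\Psi_{st}+\Psi_\tau=(L_{V'}L_VR+L_{[V,V']}R)(P).$$

**Property 4.** In a chart, take $q_t(w)=w+t$ and define
$$(J(L)R)(P)=J(\partial_t)\Psi_q\big|_{t=0}.$$
This is well defined by (2.2). For $R=\iota u$ it equals
$$J(\partial_t)\langle u_B,k_n(z,\cdot-t)\rangle\big|_{t=0}=\langle J(\partial)u_B,k_n(z,\cdot)\rangle .$$
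Since $(\iota p)(q_{t*}P)=p(f(z)+t)$, the stated Leibniz rule is the usual one for $J(\partial_t)$.

**Property 5.** Define $\mathrm{WF}(R)\subset T^*X\setminus0$ as the closure of the union of the sets $\mathrm{WF}(R(P))$ over all regularizations $P$. On the domain of each such $P$, (H3) and Proposition 4 give $\mathrm{WF}(P[u])\subset\mathrm{WF}_A(u)$. The reverse inclusion follows from (4.4) and Proposition 6(2). ∎

## 6. Products and pullbacks: proof of Theorem B

A *family of regularizations* is a probe whose base map, in a chart of $X$, is $f(t,x)=x$. The parameter $t$ may be absent.

**Definition.** We write $R\approx u$ if $R(P)\approx f^*u$ for every family of regularizations $P$, with wedges whose cones each contain a vector of the form $(0,\eta)$.

The condition on the cones allows us to fix real values of the parameters, by (H4). It is vacuous for a single regularization.

### Part 1

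Locality, linearity and invariance follow from the definition. Uniqueness follows from Proposition 6, and $\iota u\approx u$ from Proposition 4 and (H4).

Given a family $P$, base change $(\phi^V_\tau)_*P$ by $(\tau,t,x)\mapsto(\tau,t,\phi^V_{-\tau}x)$. The result $P'$ is a family of regularizations, and
$$(L_VR)(P)=(\partial_\tau+V)R(P')\big|_{\tau=0}.$$
If $R\approx u$, differentiate the wedge decomposition of $R(P')$ and restrict it to $\tau=0$. This gives $L_VR\approx Vu$.

### Sufficiency in parts 2–4

For part 4, this is (4.4). For parts 2 and 3, consider finite sums
$$R=\sum_j\iota u_{j1}\cdots\iota u_{jr},\qquad U=\sum_ju_{j1}\odot\dots\odot u_{jr}.\tag{6.1}$$
By (3.2), $R(P)=P^{\otimes r}[U]$.

Suppose $\Delta$ is noncharacteristic for $U$. By (H4), locally $U=\sum bF_l$ with $d\Delta(\eta_l)$ in the cone of $F_l$. Apply Proposition 4 to the probe $P^{\otimes r}$ and the vectors $(0,\eta_l)$. This gives $R\approx\Delta^*U$.

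### Necessity

We perturb a kernel by wave packets that detect the offending covector.

Suppose $(0,\xi)\in\mathrm{WF}_A(u)$. By (H3), there are $(x_j,\xi_j)\to(0,\xi)$ and $\mu_j\geq 1$ with
$$|\langle u_B,\psi_{x_j,\xi_j,\mu_j}\rangle|>je^{-\mu_j/j}.$$
Necessarily $\mu_j\to\infty$. Pass to a subsequence and relabel by $n=\lceil\mu_j\rceil$. We obtain an infinite set $\Lambda$ of integers, all of the same parity, and functions $\psi_n=\psi_{x_n,\xi_n,\mu_n}$ such that, along $\Lambda$,
$$(x_n,\xi_n,\mu_n/n)\to(0,\xi,1),\qquad|\langle u_B,\psi_n\rangle|\ge e^{-o(n)}.\tag{6.2}$$

**Lemma 7.** *Let $(N,f,k)$ be a probe with $f(0)=0$. Suppose $(x_n,\xi_n,\mu_n/n)\to(0,\xi,1)$ along $\Lambda$, where $\xi\ne0$. There are numbers $\varepsilon_n=e^{-o(n)}$ in $(0,1]$ with the following property. Put*
$$l_n(z,w)=\varepsilon_n\,e^{in\xi\cdot df(0)z-nz^2}\,\psi_n(w)\quad(n\in\Lambda),\qquad l_n=0\quad(n\notin\Lambda).$$
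*Then $k+l$ is the kernel of a probe along $f$ near $0$.*

*Proof.* Without the factor $\varepsilon_n$, the functions $n^{-1}\log|l_n|$ converge along $\Lambda$, uniformly on $Z\times\Omega$, to
$$E(z,w)=\xi\cdot(\operatorname{Im}w-df(0)\operatorname{Im}z)-\operatorname{Re}z^2-\operatorname{Re}w^2 .$$
So we can choose $\varepsilon_n=e^{-o(n)}\le 1$ with $|l_n|\le e^{nE}$.

Let $v=w-f(z)$. Near the origin,
$$|\operatorname{Im}w-df(0)\operatorname{Im}z|\le|\operatorname{Im}v|+C|z||\operatorname{Im}z|,$$
$$|\operatorname{Im}w|^2\le C|\operatorname{Im}v|+C|\operatorname{Im}z|^2,\qquad|v|^2\le C(|z|^2+|w|^2).$$
Use $-\operatorname{Re}z^2=-|z|^2+2|\operatorname{Im}z|^2$, the same identity for $w$, and $C|z||\operatorname{Im}z|\le\frac12|z|^2+C'|\operatorname{Im}z|^2$. We obtain
$$E\le C|\operatorname{Im}v|+C|\operatorname{Im}z|^2-c|v|^2 .$$
Thus $l$ satisfies (K1). In particular it is moderate, and negligible off the graph.

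Now take $B$ to be a small ball about $0$ and move it to $B-i\tau\xi$, with $\tau>0$ small. By (2.1), $\psi_n$ is exponentially small on the new contour and on the lateral boundary. Hence, for real $z$,
$$\Big|\int_Bl_n\varphi\,dw\Big|\le Ce^{-cn}\sup_\Omega|\varphi| .$$
So adding $l$ preserves (K2). ∎

The proof also shows that several such perturbations can be added at once.

**Part 4.** Suppose $f(0)=0$, $(0,\xi)\in\mathrm{WF}_A(u)$ and $df(0)^T\xi=0$. Choose any probe along $f$ near $0$, and perturb it using (6.2) and Lemma 7. The two regularized pullbacks differ by $c_ne^{-nz^2}$, where
$$c_n=\varepsilon_n\langle u_B,\psi_n\rangle\quad(n\in\Lambda),\qquad c_n=0\quad(n\notin\Lambda).$$
By Proposition 6(3), this difference has no limit. So at least one of the two pullbacks has no limit.

**Parts 2 and 3.** Let $R$ and $U$ be as in (6.1).

*Claim. If $(0,\dots,0;\xi^1,\dots,\xi^r)\in\mathrm{WF}_A(U)$, with all $\xi^i\ne0$ and $\sum\xi^i=0$, then $R(P)$ has no limit for some regularization $P$.*

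Represent $U$ on $B^r$ by the symmetric functional $\widetilde U=\sum_j(u_{j1})_B\odot\dots\odot(u_{jr})_B$. Apply (6.2) to $\widetilde U$. The wave packets factor as $\psi_n=\psi_n^1\otimes\dots\otimes\psi_n^r$.

Let $k$ be the kernel of a regularization. Apply Lemma 7 with $f=\mathrm{id}$ to each $\psi^i_n$, obtaining perturbations $l^1,\dots,l^r$. For $I\subset\{1,\dots,r\}$, let $P_I$ be the regularization with kernel $k+\sum_{i\in I}l^i$. Polarization gives
$$\sum_I(-1)^{r-|I|}R(P_I)_n(z)=r!\,\langle\widetilde U,l^1_n(z,\cdot)\otimes\dots\otimes l^r_n(z,\cdot)\rangle=c_ne^{-rnz^2}.$$
The oscillating factors cancel because $\sum\xi^i=0$. We have $c_n=0$ outside $\Lambda$, and $|c_n|\ge e^{-o(n)}$ on $\Lambda$. By Proposition 6(3), some $R(P_I)$ has no limit. This proves the claim.

For $r=2$, every nonzero covector conormal to the diagonal has both entries nonzero. This proves part 2.

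For part 3, suppose $\mathrm{WF}_A(\bigodot_{i\in I}u_i)$ contains a covector conormal to the diagonal with exactly $s$ nonzero entries. By symmetry we may put these entries first. The tensor $\bigodot_{i\in I}u_i$ is a linear combination of the tensors
$$\Big(\bigodot_{i\in I'}u_i\Big)\otimes\Big(\bigodot_{i\in I\setminus I'}u_i\Big),\qquad |I'|=s .$$
By the last assertion of (H3), the claim applies to $\bigodot_{i\in I'}u_i$ for some $I'$. The corresponding subproduct has no limit. ∎

**Example.** The criterion holds in cases where Sato's condition on $u$ and $v$ fails. Let $p=\mathrm{pv}(1/x)$ and $u_\pm=(x\pm i0)^{-1}=p\mp i\pi\delta$. Then
$$u_+\otimes u_+-u_-\otimes u_-=-4\pi i\,\delta\odot p,\qquad u_+\otimes u_++u_-\otimes u_-=2(p\otimes p-\pi^2\delta\otimes\delta).$$
The diagonal is noncharacteristic for $u_+\otimes u_+$ and for $u_-\otimes u_-$. We recover the classical formulas of González Domínguez–Scarfiello and Mikusiński:
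$$\iota\delta\cdot\iota p\approx-\tfrac12\delta',\qquad(\iota p)^2-\pi^2(\iota\delta)^2\approx\mathrm{fp}\,x^{-2}.$$
Neither square has a limit on its own.

## 7. Ultradistributions: proof of Theorem C

Let $M(t)=\sup_p\log(t^p/M_p)$. We use the following growth conditions on numerical sequences.

| | $*$-moderate | $*$-negligible |
|---|---|---|
| Roumieu | $O(e^{M(\lambda n)})$ for all $\lambda>0$ | $O(e^{-M(\lambda n)})$ for some $\lambda>0$ |
| Beurling | $O(e^{M(\lambda n)})$ for some $\lambda>0$ | $O(e^{-M(\lambda n)})$ for all $\lambda>0$ |

By [11, Proposition 3.6], $2M(t)\le M(Ht)+\log A$. Hence the $*$-moderate sequences form an algebra, and the $*$-negligible ones form an ideal in it. Sequences of polynomial growth are $*$-moderate. Exponentially small sequences are $*$-negligible, since $M(t)=O(t)$ in the Roumieu case and $M(t)=o(t)$ in the Beurling case.

Call a family $(c_\alpha)$ *of class $*$* if $|c_\alpha|\le C_LL^{|\alpha|}/M_{|\alpha|}$ for all $L>0$ (Roumieu) or for some $L>0$ (Beurling). These are the coefficients of the ultradifferential operators of class $*$.

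For such a family, the sum (2.2) is $*$-moderate. Indeed, $(n+p)^p\le(2n)^p+(2p)^p$ bounds it by
$$C_L2^de^{M(4C'Ln)}+C_L\sum_\alpha\frac{(2C'L|\alpha|)^{|\alpha|}}{M_{|\alpha|}}.\tag{7.1}$$
The last series converges for small $L$ in the Roumieu case, and for every $L$ in the Beurling case.

**The algebra.** Call $R\in\mathcal G$ $*$-moderate if, for every probe $P$, the local real supremum norms of $R(P)_n$ are $*$-moderate. Define $*$-negligible in the same way. Let $\mathcal G^*$ be the quotient of the resulting sheaf of algebras by the resulting sheaf of ideals.

Both conditions are preserved by $q^*$, since they are imposed on all probes. By Lemma 1 and (7.1), they are also preserved by $L_V$ and by $J(L)$ for $J$ of class $*$. So these operations descend to $\mathcal G^*$.

**The embedding.** By the Hahn–Banach theorem, each $u\in\mathcal B^*$ is locally of the form $\sum_\alpha\partial^\alpha m_\alpha$, where the $m_\alpha$ are measures on a common compact set and the family $(\|m_\alpha\|)$ is of class $*$. In the Roumieu case this uses the projective description of the topology of $\mathcal E^*$; see [4, Lemma 2.1].

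We may take $u_B=\sum\partial^\alpha(1_Bm_\alpha)$. For real $z$ and $w$, Lemma 1 and (K1) give
$$|\partial_w^\alpha k_n(z,w)|\le Cn^m\big(C'(n+|\alpha|)\big)^{|\alpha|}.$$
By (7.1), $\iota u$ is $*$-moderate.

If $\iota u$ is $*$-negligible, then $P[u]_n\to0$ locally uniformly for every regularization $P$. Since $P[u]\approx u$, Proposition 6(1) gives $u=0$. Thus the induced map is injective. Fineness follows as in Section 5, because $1_B\in\mathcal B^*$.

**Multiplicativity.** It suffices to show that, for $\varphi\in\mathcal E^*$ and every probe $P$, the local real supremum norms of $P[\varphi]_n-\varphi\circ f$ are $*$-negligible.

Take coordinates with $f(z_0)=0$ and a small cube $Q=(-r,r)^d$. The class $\mathcal E^*$ is stable under composition with analytic maps. So the periodic function $\varphi(r\cos t_1,\dots,r\cos t_d)$ has Fourier coefficients $O(e^{-M(\lambda|\ell|)})$, $\ell\in\mathbb Z^d$, for some $\lambda$ (Roumieu) or all $\lambda$ (Beurling).

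Truncate the corresponding Chebyshev series at degree $\lfloor\delta n\rfloor$ in each variable. This gives polynomials $p_n$ such that
$$\sup_Q|\varphi-p_n|\ \text{ is $*$-negligible},\qquad\sup_\Omega|p_n|\le Ce^{C\delta n},$$
with $C$ independent of $\delta$. For real $z$ near $z_0$,
$$P[\varphi]_n(z)-\varphi(f(z))=\int_Qk_n(\varphi-p_n)\,dw+\Big(\int_Qk_np_n\,dw-p_n(f(z))\Big)+(p_n-\varphi)(f(z)).$$
The first term is $*$-negligible because $|k_n|\le Cn^m$ at real points, and the third is $*$-negligible by the choice of $p_n$. For small $\delta$, the middle term is exponentially small by Lemma 2. It follows that $\iota\varphi\cdot\iota\chi=\iota(\varphi\chi)$ in $\mathcal G^*$ for all $\varphi,\chi\in\mathcal E^*$. ∎

With polynomial growth and rapid decay in place of the two $*$-conditions, the same proof applies to $(\mathcal D',C^\infty)$. It gives an algebra of distributions that is functorial for all analytic submersions.

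## References

1. J. F. Colombeau, *New Generalized Functions and Multiplication of Distributions*, North-Holland, 1984.
2. P. D. Cordaro and F. Treves, *Hyperfunctions on Hypo-Analytic Manifolds*, Ann. of Math. Studies 136, Princeton University Press, 1994.
3. A. Debrouwere and E. A. Nigsch, *Sheaves of nonlinear generalized function spaces*, arXiv preprint, July 2017.
4. A. Debrouwere, H. Vernaeve and J. Vindas, *A nonlinear theory of infrahyperfunctions*, arXiv:1701.06996.
5. M. Grosser, E. Farkas, M. Kunzinger and R. Steinbauer, *On the foundations of nonlinear generalized functions I and II*, Mem. Amer. Math. Soc. no. 729, 2001.
6. M. Grosser, M. Kunzinger, R. Steinbauer and J. A. Vickers, *A global theory of algebras of generalized functions*, Adv. Math. 166 (2002), 50–72.
7. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
8. L. Hörmander, *Between distributions and hyperfunctions*, Astérisque 131 (1985), 89–106.
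9. J. Jelínek, *Characterization of the Colombeau product of distributions*, Comment. Math. Univ. Carolin. 27 (1986), 377–394.
10. A. Kaneko, *Introduction to Hyperfunctions*, Kluwer, 1988.
11. H. Komatsu, *Ultradistributions I*, J. Fac. Sci. Univ. Tokyo Sect. IA 20 (1973), 25–105.
12. A. Kriegl and P. W. Michor, *The Convenient Setting of Global Analysis*, American Mathematical Society, 1997.
13. T. Matsuzawa, *A calculus approach to hyperfunctions I*, Nagoya Math. J. 108 (1987), 53–66.
14. E. A. Nigsch, *The functional analytic foundation of Colombeau algebras*, J. Math. Anal. Appl. 421 (2015), 415–435.
15. M. Oberguggenberger, *Multiplication of Distributions and Applications to Partial Differential Equations*, Longman, 1992.
16. M. Sato, T. Kawai and M. Kashiwara, *Microfunctions and pseudo-differential equations*, Lecture Notes in Math. 287, Springer, 1973, 265–529.
17. J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982), 1–166.
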